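\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}_{sec}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ind}{\mathbf{1}}

\begin{document}

\title[H\"older Regularity Via Gaussians]{A Short Proof Of H\"older Regularity For
Integro-Differential Equations With Directional Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the H\"older estimate of Kassmann, Rang and Schwab for nonlocal
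equations whose kernels are bounded from below only on a cone, with constants that stay bounded
as the order tends to $2$. Supersolutions are touched from below by Gaussians. No barrier
construction, convex envelope, cube decomposition or ink-spots lemma is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note contains a short proof of the main theorem of Kassmann, Rang and Schwab \cite{KRS}.
That theorem is a H\"older estimate for integro-differential equations whose kernels may vanish
outside a narrow cone, the axis of which can change arbitrarily from point to point. Beyond
elementary integration theory, the only result we quote is Vitali's covering lemma. We begin with
the statement; earlier proofs, and what we owe to them, are discussed in
Section~\ref{sec:background}.

Fix $n\ge1$, $0<\lambda\le\Lambda$, $\delta\in(0,1)$ and $0<\al_0<\al<2$. The linear operators in
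question are
\[
L_Ku(x)=\int_{\R^n}\delta^2_hu(x)\,K(h)\,dh,\qquad \delta_h^2u(x)=u(x+h)+u(x-h)-2u(x).
\]
By a \emph{cone} we mean a set $V=\{h\in\R^n:|h\cdot\xi|\ge\delta|h|\}$ with $|\xi|=1$. The class
$\A$ consists of the even measurable kernels $K$ for which there is a cone $V$, depending on $K$,
such that
\begin{equation}\label{eq:kernel}
(2-\al)\frac{\lambda\,\Ind_V(h)}{|h|^{n+\al}}\le K(h)\le(2-\al)\frac{\Lambda}{|h|^{n+\al}}
\qquad\text{for }h\neq0 .
\end{equation}
Linear equations with measurable coefficients and fully nonlinear equations are handled together
through the extremal operators
\[
M^-u(x)=\inf_{K\in\A}L_Ku(x),\qquad M^+u(x)=\sup_{K\in\A}L_Ku(x).
\]

\begin{thm}[H\"older Regularity, {\cite[Theorem 1.1]{KRS}}]\label{thm:main}
There exist $\beta\in(0,1)$ and $C\ge1$, determined by $n,\lambda,\Lambda,\delta,\al_0$ alone,
with the following property. Let $\al\in(\al_0,2)$ and $C'\ge0$, and let $u:\R^n\to\R$ be a
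bounded function with
\[
M^-u\le C'\quad\text{and}\quad M^+u\ge-C'\quad\text{in }B_1
\]
in the viscosity sense. Then
\[
\|u\|_{C^\beta(B_{1/2})}\le C\Big(\sup_{\R^n}|u|+C'\Big).
\]
In particular the estimate is uniform as $\al\to2^-$.
\end{thm}

\begin{rem}
The idea is as follows. Place under a positive supersolution the largest possible multiple of the
Gaussian $e^{-|z-y|^2/\rho^2}$, and let $x$ be a point of contact. As it would for a paraboloid,
the equation at $x$ controls the gap between the two functions. Unlike a paraboloid, a Gaussian is
strongly convex in the radial direction far from its center, and so the same inequality also
forces $|x-y|\le C\rho$. This replaces the barrier. It also lets us take $\rho$ to be a small
multiple of the distance from $y$ to a sublevel set, and be sure that the measure gained near $x$
lies outside that set. A sum over dyadic distances then replaces the Calder\'on--Zygmund or
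ink-spots argument.
\end{rem}

\begin{rem}
The earlier proofs pass through the weak Harnack ($L^\ep$) inequality. We neither prove nor use
it. The growth lemma of Corollary~\ref{cor:growth} is enough for Theorem~\ref{thm:main}.
\end{rem}

After the background in Section~\ref{sec:background}, Section~\ref{sec:prelim} fixes conventions.
Section~\ref{sec:gauss} studies a single contact point. Section~\ref{sec:holder} turns the result
into an estimate in measure and proves Theorem~\ref{thm:main}. Section~\ref{sec:appendix} records
a larger class of kernels to which the same proof applies.

\section{Background}\label{sec:background}

Theorem~\ref{thm:main} is a nonlocal version of the theorem of Krylov and Safonov \cite{KS}. If
the lower bound in \eqref{eq:kernel} holds in all directions, and if the constants may blow up as
$\al\to2^-$, there are very short proofs; see \cite{Sil} and, more recently, \cite{KSS}. They use
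that a single jump reaches every set of positive measure. This is false for the class $\A$, and
in any case the weight of long jumps vanishes as $\al\to2^-$.

The first estimate uniform in $\al$ is due to Caffarelli and Silvestre \cite{CS}. Cones were
treated by Bjorland, Caffarelli and Figalli \cite{BCF} and in \cite{KRS}. Schwab and Silvestre
\cite{SS} then proved a more general theorem, for parabolic equations with nonsymmetric kernels.
The proofs in \cite{CS,KRS,SS} have the same three parts as the second order theory (see the
introduction of \cite{LMM} for a recent account of that scheme).
\begin{enumerate}[(A)]
\item \emph{A basic estimate in measure.} In \cite[Section 4]{KRS}, as in \cite{CS}, it comes from
a substitute for the Aleksandrov--Bakelman--Pucci estimate. This requires pointwise evaluation of
viscosity solutions, the concave envelope, and a stopping time on cubes. In \cite[Section 4]{SS}
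the envelope is replaced by an inf-convolution.
\item \emph{A barrier.} In \cite[Section 5]{KRS} it is a two-parameter modification of $|x|^{-p}$,
with one argument for $\al$ near $2$ and another for the remaining orders. See also
\cite[Section 5]{SS}.
\item \emph{A further covering argument}, of Calder\'on--Zygmund or ink-spots type, which leads to
the $L^\ep$ estimate.
\end{enumerate}
The closest earlier proof, and the most economical one we know, is that of \cite{SS} specialized
to stationary equations. Compared with it, part (B) shrinks here to the inequality
$2\cosh t-2\ge t^2$, used inside the computation for part (A). Part (C) becomes a sum over dyadic
shells, so that the covering needed for (A) is the only one. For second order equations, Mooney
\cite{Moo} and Sen \cite{Sen} avoid (C) in a different way. They use envelopes and the area
formula, and keep a barrier for the weak Harnack inequality.

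Several of our ingredients are borrowed. Comparing the centers of a family of test functions with
their contact points is the method of Cabr\'e \cite{Cab} and Savin \cite{Sav}. It was used with a
non-quadratic profile in \cite{IS} and for nonlocal equations in \cite{SS}. The choice of a good
radius in Lemma~\ref{lem:radius} is a form of the ring lemma of \cite[Section 8]{CS}, and parts
(ii) and (iii) of Lemma~\ref{lem:contact} have counterparts in \cite{CS,KRS,SS}. The Gaussian is
Hopf's classical comparison function. Touching $u$ with it means touching $\log u$ with a
paraboloid, and the good gradient term in the equation for $\log u$ was already exploited in
Trudinger's proof of the weak Harnack inequality \cite{Tru}. Inequalities like
Proposition~\ref{prop:measure} are familiar in the second order theory, see
\cite[Lemma 3.11]{CL}, and working at the scale of the distance to a sublevel set is also the idea
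behind the ink-spots lemma, see \cite[Lemma 2.1]{IS}. The final iteration is that of \cite{Sil}
and \cite[Section 12]{CS}. What we have not seen elsewhere is the use of one Gaussian test
function to obtain (A) and (B) together, for all orders at once, and the resulting proof of
Proposition~\ref{prop:measure} with a single covering.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
$B_r(x)$ is the open ball, $B_r=B_r(0)$, $|E|$ is Lebesgue measure, and $u^\pm=\max(\pm u,0)$. A
constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\delta,\al_0$. The letter
$C$ stands for universal constants that may change from one occurrence to the next.

\subsection{Definitions}
All inequalities for $M^\pm$ are meant in the viscosity sense of \cite{CS}, as in \cite{KRS}. For
an open set $\Omega$ and a constant $a$, the statement ``$M^-u\le a$ in $\Omega$'' means that $u$
is bounded and measurable on $\R^n$, is lower semicontinuous in $\Omega$, and has the following
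property. If $\overline{B_\ep(x)}\subset\Omega$, and $\varphi\in C^2(\overline{B_\ep(x)})$
satisfies $\varphi\le u$ there and $\varphi(x)=u(x)$, then
\begin{equation}\label{eq:visc}
M^-\varphi_\ep(x)\le a,\qquad\text{where}\quad
\varphi_\ep=\begin{cases}\varphi&\text{in }B_\ep(x),\\ u&\text{elsewhere.}\end{cases}
\end{equation}
(Asking for strict contact gives the same notion: subtract $\tau|z-x|^4$ from $\varphi$ and let
$\tau\to0$.) The statement $M^+u\ge-a$ means $M^-(-u)\le a$.

The class $\A$ is invariant under $K\mapsto\rho^{n+\al}K(\rho\,\cdot)$. Hence, for $b,\rho>0$ and
$c\in\R$,
\begin{equation}\label{eq:scaling}
M^-u\le a\ \text{ in }\Omega\quad\Longrightarrow\quad
M^-\big[b\,u(x+\rho\,\cdot)+c\big]\le b\rho^\al a\ \text{ in }\rho^{-1}(\Omega-x).
\end{equation}

\subsection{Cones and Coverings}
We need one property of cones. There is $\eta=\eta(n,\delta)\in(0,1)$ such that for every cone
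$V$, every $p\in\R^n$ and every $r>0$,
\begin{equation}\label{eq:cone}
\big|\{h\in V\cap B_r:\ p\cdot h\ge\eta r|p|\}\big|\ge\eta r^n .
\end{equation}
Indeed, $|V\cap B_r|=mr^n$ with $m=m(n,\delta)>0$, and the slab $\{|p\cdot h|<\eta r|p|\}$ meets
$B_r$ in measure at most $2^n\eta r^n$. Since $V=-V$, the left side of \eqref{eq:cone} is at least
$\frac12(m-2^n\eta)r^n$, which exceeds $\eta r^n$ for small $\eta$.

We use Vitali's lemma in this form: every family of balls in $\R^n$ with bounded radii contains
at most countably many disjoint balls $B_{s_i}(x_i)$ such that the balls $B_{5s_i}(x_i)$ cover the
union of the whole family.

\section{Touching A Supersolution With Gaussians}\label{sec:gauss}

A second order computation shows what to expect. Suppose that $w=\exp(D(h)+2y\cdot h-|h|^2)$ with
$D$ smooth and $D\ge0=D(0)$, so that a Gaussian centered at $y$ touches $w$ from below at the
origin. Then $a_{ij}w_{ij}(0)\le1$ reads
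\[
a_{ij}D_{ij}(0)+4a_{ij}y_iy_j\le1+2\operatorname{tr}a .
\]
Both terms on the left are nonnegative, so both are bounded. The next lemma is the nonlocal
version.

\begin{lem}[A Good Radius]\label{lem:radius}
Let $M^-w\le1$ in a neighborhood of $0$, and suppose that
\[
w(h)=\exp\big(D(h)+2y\cdot h-|h|^2\big)\quad\text{on }\R^n,\qquad\text{with }y\in\R^n
\text{ and }D\ge0=D(0).
\]
Then $|y|\le C$, and there are a cone $V$ and a radius $r\in(0,1)$ such that
\begin{equation}\label{eq:gap}
\int_{V\cap B_r}D(h)\,dh\le Cr^{n+2}.
\end{equation}
\end{lem}

\begin{proof}
Put $r_0=2^{-1/(2-\al)}$. Since $w$ is bounded, $D$ is bounded on $B_1$. So we can fix $\ep>0$
such that $\overline{B_\ep}$ lies in the given neighborhood and $\int_{B_\ep}D\le r_0^{n+2}$. Let
$D_\ep=D\,\Ind_{\R^n\setminus B_\ep}$. For the test function $\varphi(h)=\exp(2y\cdot h-|h|^2)$,
the function in \eqref{eq:visc} is $\varphi_\ep=e^{D_\ep}\varphi$, and
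\[
\delta_h^2\varphi_\ep(0)=e^{-|h|^2}g(h)-2\big(1-e^{-|h|^2}\big),\qquad
g(h):=e^{D_\ep(h)+2y\cdot h}+e^{D_\ep(-h)-2y\cdot h}-2 .
\]
As $D_\ep\ge0$, the inequalities $e^t\ge1+t$ and $2\cosh t-2\ge t^2$ give, respectively,
\begin{equation}\label{eq:g}
g(h)\ge D_\ep(h)\qquad\text{and}\qquad g(h)\ge4(y\cdot h)^2 .
\end{equation}

By \eqref{eq:visc} there is $K\in\A$ with $L_K\varphi_\ep(0)\le2$. Let $V$ be its cone. From
$g\ge0$ and \eqref{eq:kernel},
\begin{equation}\label{eq:test}
\frac\lambda e\,(2-\al)\int_{V\cap B_1}\frac{g(h)}{|h|^{n+\al}}\,dh
\le2+2\int_{\R^n}\min(|h|^2,1)K(h)\,dh\le2+\frac{4n|B_1|\Lambda}{\al_0}.
\end{equation}
Since $\int_{|h|}^1r^{-n-\al-1}dr\le|h|^{-n-\al}$, Fubini's theorem turns this into
\[
\int_0^1\bigg(\frac1{r^{n+2}}\int_{V\cap B_r}g(h)\,dh\bigg)(2-\al)r^{1-\al}\,dr\le C .
\]
The measure $(2-\al)r^{1-\al}dr$ gives mass $\frac12$ to $(r_0,1)$, whatever the value of $\al$.
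Hence some $r\in(r_0,1)$ satisfies $\int_{V\cap B_r}g\le Cr^{n+2}$. The first bound in
\eqref{eq:g} and the choice of $\ep$ now give \eqref{eq:gap}. The second bound and \eqref{eq:cone}
with $p=y$ give $4\eta^3r^{n+2}|y|^2\le Cr^{n+2}$, that is, $|y|\le C$.
\end{proof}

Given a positive function $w$ and a width $\rho>0$, we call $x$ a \emph{contact point} for the
center $y\in\R^n$ if $x$ minimizes
\begin{equation}\label{eq:min}
z\mapsto\log w(z)+\frac{|z-y|^2}{\rho^2}
\end{equation}
over $\R^n$. Equivalently, a multiple of $e^{-|z-y|^2/\rho^2}$ touches $w$ from below at $x$.

\begin{lem}[Contact Points]\label{lem:contact}
There is a universal $C_1\ge1$ with the following property. Let $w\ge1$ in $\R^n$, let $M^-w\le1$
in $\Omega$, and fix a width $\rho\in(0,1]$. If $x\in\Omega$ is a contact point for $y$, then
there is $s\in(0,\rho)$ such that
\begin{enumerate}[\upshape(i)]
\item $B_s(x)\subset B_{C_1\rho}(y)$;
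\item $s^n\le C_1\,|\{w\le C_1w(x)\}\cap B_s(x)|$;
\item every center $y'$ that has a contact point in $B_{5s}(x)$ satisfies $|y'-y|\le C_1s$.
\end{enumerate}
\end{lem}

\begin{proof}
Replace $w$ by $w(x+\rho\,\cdot)/w(x)$. By \eqref{eq:scaling} this preserves $M^-w\le1$, because
$\rho^\al\le1\le w(x)$. The bound $w\ge1$ is not used again, and the conclusions are invariant
under the change. So we may assume $x=0$, $\rho=1$ and $w(0)=1$. The contact condition then says
that
\[
D(h):=\log w(h)-2y\cdot h+|h|^2\ge0=D(0).
\]
Take $V$ and $r$ from Lemma~\ref{lem:radius}, and set $s=\eta r/10$.

(i) This follows from $|y|\le C$ and $s<1$.

(ii) By \eqref{eq:cone} and \eqref{eq:gap} we have $|V\cap B_s|\ge\eta s^n$ and
$\int_{V\cap B_s}D\le Cs^n$. By Chebyshev's inequality, $D\le C$ on a subset of $B_s$ of measure
at least $\eta s^n/2$. On that subset $w\le e^{D+|y|^2}\le C$.

(iii) Let $x'\in B_{5s}$ be a contact point for $y'$, and put $p=y'-y$. Then $x'$ minimizes
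$h\mapsto D(h)-2p\cdot h$. Since $D(x')\ge0$ and $|x'|<\eta r/2$,
\[
D(h)\ge2p\cdot(h-x')\ge2p\cdot h-\eta r|p|\qquad\text{for all }h .
\]
Thus $D\ge\eta r|p|$ on the set in \eqref{eq:cone}, and \eqref{eq:gap} gives
$\eta^2r^{n+1}|p|\le Cr^{n+2}$. Hence $|p|\le Cs$.
\end{proof}

\section{Estimates In Measure And H\"older Regularity}\label{sec:holder}

We now let the center and the width vary. The outcome is that a supersolution which is at most $t$
at one point cannot exceed $t$ on a large set without lying between $t$ and a fixed multiple of
$t$ on a comparably large set.

\begin{prop}[Intermediate Values]\label{prop:measure}
There are universal constants $A,C_2>1$ with the following property. Let $t>0$, let $u\ge0$ in
$\R^n$ satisfy $M^-u\le t$ in $B_4$, and suppose that $u\le t$ at some point of $B_1$. Then
\[
|\{u>t\}\cap B_1|\le C_2\,|\{t<u\le At\}\cap B_2| .
\]
\end{prop}

\begin{proof}
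Dividing by $t$, we assume $t=1$. Put $w=1+u$ and $A=C_1\exp(17C_1^2)$. Let $d$ be the distance
to the set $F=\{u\le1\}\cap\overline{B_2}$, which is compact by lower semicontinuity. The shells
\[
S_k=\{z\in B_2:\ 2^{-k}<d(z)\le2^{1-k}\},\qquad k\in\mathbb Z,
\]
partition $\{u>1\}\cap B_2$. Since $F$ meets $B_1$, only shells with $k\ge0$ meet $B_1$. It is
therefore enough to prove
\begin{equation}\label{eq:shell}
|S_k\cap B_1|\le C\,\big|\{u\le A\}\cap(S_{k-1}\cup S_k\cup S_{k+1})\big|\qquad\text{for }k\ge0
\end{equation}
and to sum over $k$.

Fix $k\ge0$, use the width $\rho=2^{-k-1}/C_1$, and let $y\in S_k\cap B_1$. At a point of $F$
nearest to $y$, the function \eqref{eq:min} is at most $\log2+16C_1^2\le17C_1^2$. Outside
$B_3(y)$ it is at least $9/\rho^2\ge36C_1^2$. It is lower semicontinuous on
$\overline{B_3(y)}\subset B_4$, so $y$ has a contact point $x_y\in B_4$, and
$\log w(x_y)\le17C_1^2$. In other words $C_1w(x_y)\le A$. Let $s_y$ be the radius given by
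Lemma~\ref{lem:contact}. By (i), and because $d$ is $1$-Lipschitz,
\begin{equation}\label{eq:inside}
B_{s_y}(x_y)\subset B_{2^{-k-1}}(y)\subset S_{k-1}\cup S_k\cup S_{k+1}.
\end{equation}

By Vitali's lemma there are centers $y_i\in S_k\cap B_1$ whose associated balls $B_{s_i}(x_i)$ are
disjoint and such that every $x_y$ lies in some $B_{5s_i}(x_i)$. By (iii), every
$y\in S_k\cap B_1$ is then within distance $C_1s_i$ of some $y_i$. Using (ii), we get
\[
|S_k\cap B_1|\le C\sum_is_i^n\le C\sum_i|\{u\le A\}\cap B_{s_i}(x_i)| .
\]
These balls are disjoint and satisfy \eqref{eq:inside}, so \eqref{eq:shell} follows.
\end{proof}

\begin{cor}[Growth Lemma]\label{cor:growth}
There is a universal $\theta\in(0,\frac12)$ such that, if $u\ge0$ in $\R^n$, $M^-u\le\theta$ in
$B_4$, and $|\{u\ge\frac12\}\cap B_1|\ge\frac12|B_1|$, then $u>\theta$ in $B_1$.
\end{cor}

\begin{proof}
Fix an integer $N>2^{n+1}C_2$ and put $\theta=\frac12A^{-N}$. If $u\le\theta$ somewhere in $B_1$,
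then Proposition~\ref{prop:measure} applies with $t=A^j\theta<\frac12$ for $j=0,\dots,N-1$. The
corresponding sets $\{t<u\le At\}$ are disjoint. Adding the $N$ inequalities gives
$\frac N2|B_1|\le C_2|B_2|$, contrary to the choice of $N$.
\end{proof}

What remains is the usual reduction of oscillation, which we give in full.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By dominated convergence we can fix a universal $\beta\in(0,\al_0/2)$ so small that
\begin{equation}\label{eq:beta}
8^{-\beta}\ge1-\theta\qquad\text{and}\qquad
4\Lambda\int_{|z|\ge8}\frac{|z|^\beta-1}{(|z|/2)^{n+\al_0}}\,dz\le\frac\theta2 .
\end{equation}
Let $T=\sup|u|+C'$, which we may assume positive. Fix $x_0\in B_{1/2}$ and put
$v(z)=\frac{\theta}{2T}\,u(x_0+z/2)$. Then $|v|\le\frac12$ in $\R^n$ and $M^-(\pm v)\le\theta/2$
in $B_1$. We construct closed intervals $[-\frac12,\frac12]=I_0\supset I_1\supset\cdots$ with
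\[
|I_k|=8^{-\beta k}\qquad\text{and}\qquad v(B_{8^{-k}})\subset I_k .
\]

Suppose that $I_0,\dots,I_k$ have been found, and write $I_k=[a,b]$. The two functions
\[
8^{\beta k}\big(v(8^{-k-1}z)-a\big)\qquad\text{and}\qquad8^{\beta k}\big(b-v(8^{-k-1}z)\big)
\]
add up to $1$. So one of them, call it $w$, is at least $\frac12$ on at least half of $B_1$. In
$B_8$ we have $0\le w\le1$, and also $M^-w\le\theta/2$, by \eqref{eq:scaling} and $\beta<\al$. If
$8^j\le|z|<8^{j+1}$ with $j\ge1$, then $v(8^{-k-1}z)$ lies in $I_{\max(k-j,0)}$. This interval
contains $I_k$ and has length at most $8^{\beta j}|I_k|$. Therefore
\[
w^-(z)\le8^{\beta j}-1\le|z|^\beta-1 .
\]
For $x\in B_4$ and $|z|\ge8$ we have $|z-x|\ge|z|/2\ge1$. Since $w^-=0$ in $B_8$,
\eqref{eq:kernel} and \eqref{eq:beta} give
\begin{equation}\label{eq:tail}
M^+w^-(x)\le4\Lambda\int_{|z|\ge8}\frac{w^-(z)}{|z-x|^{n+\al}}\,dz\le\frac\theta2
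\qquad\text{for }x\in B_4 .
\end{equation}
A test function for $w^+$ in $B_4$ is also one for $w$, and the two resulting functions in
\eqref{eq:visc} differ by $w^-$. As $M^-(\varphi_\ep+w^-)\le M^-\varphi_\ep+M^+w^-$ at the point
of contact, we conclude that $M^-w^+\le\theta$ in $B_4$.

Corollary~\ref{cor:growth}, applied to $w^+$, now gives $\theta<w\le1$ in $B_1$. So
$v(B_{8^{-k-1}})$ lies in a subinterval of $I_k$ of length $(1-\theta)|I_k|\le8^{-\beta(k+1)}$.
Enlarging this subinterval within $I_k$ produces $I_{k+1}$.

It follows that $|v(z)-v(0)|\le(8|z|)^\beta$ for all $z\in\R^n$, that is,
\[
|u(x)-u(x_0)|\le\frac{2T}{\theta}\,\big(16|x-x_0|\big)^\beta\qquad\text{for all }x\in\R^n .
\]
Since $x_0\in B_{1/2}$ was arbitrary and $|u|\le T$, the theorem is proved.
\end{proof}

\section{Appendix}\label{sec:appendix}

\subsection{More General Kernels}
The brevity of the proof is not due to the special shape of cones. Fix $m>0$, and replace $\A$ by
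the class of even measurable kernels $K\ge0$ with these two properties:
\begin{enumerate}[(a)]
\item $K(h)\ge(2-\al)\lambda|h|^{-n-\al}$ on a measurable set $V=-V$, depending on $K$, such that
$|V\cap B_r|\ge mr^n$ for all $r>0$;
\item $\int_{\R^n}\min(|h|^2/r^2,1)K(h)\,dh\le\Lambda r^{-\al}$ for all $r>0$.
\end{enumerate}
After a change of constants, this class contains the even functions $K$ that satisfy (A1)--(A3)
of \cite{SS}. Theorem~\ref{thm:main} holds for it, with $m$ in place of $\delta$, by the same
proof. Indeed, the class is scale invariant, the proof of \eqref{eq:cone} uses only the properties
of $V$ listed in (a), and by (b) the right side of \eqref{eq:test} can be replaced by
$2+2\Lambda$. The one other use of \eqref{eq:kernel} is \eqref{eq:tail}, which becomes
\[
M^+w^-(x)\le2\sup_K\int_{|h|\ge4}\big((2|h|)^\beta-1\big)K(h)\,dh
\le2\Lambda\sum_{j\ge2}\big(2^{(j+2)\beta}-1\big)2^{-j\al_0}.
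\]
This is again at most $\theta/2$ when $\beta$ is small.

\end{document}
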